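\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\obf}{\mathbf 0}
\newcommand{\ibf}{\mathbf 1}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The independence polynomial on recursive graphs]
{A short proof of the Hlushchanka--Peters theorem on recursive
sequences of graphs}
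\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hlushchanka and
Peters on the independence polynomials of recursively defined graphs. The
theorem provides an invariant manifold for the induced rational map, a
normally superattracting submanifold of periodic points, and a uniform
bound on the zeros. We obtain superattraction from multilinearity, without
computing a Jacobian. We obtain the bound on the zeros from a single
induction in the style of the Lov\'asz local lemma. This induction uses no
dynamics, and shows that the bound also holds for stable recursions that
are not expanding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}
The complex zeros of partition functions govern the phase transitions of
models in statistical physics, but for most sequences of graphs they are
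hard to locate. Recursively built graphs are more tractable, because a step
of the recursion acts as a polynomial map on a finite list of conditioned
partition functions; see for instance \cite{BLR,CR}.

Hlushchanka and Peters \cite{HP24} developed this approach for the
hard-core model and a wide class of recursions. In their setting $G_{n+1}$
is assembled from $m$ copies of $G_n$, joined along $k$ marked vertices by
a fixed rule. The purpose of this paper is to simplify the proof of their
main theorem. Its terminology is recalled later in the introduction.

\begin{theorem}[Main result]\label{thm:main}
Let $\RR$ be the graph recursion defined by gluing data with parameters
$m,k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\lambda$, the recursion induces a homogeneous polynomial
map $F:\C^{2^k}\to\C^{2^k}$ of degree $m$. The associated rational map
$\widehat F$ of $\P^{2^k-1}$ has an invariant manifold $\MM$ of dimension
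$k$, which depends only on $k$.
\item If the data is stable and expanding, then there are a submanifold
$\MM_0\subset\MM$ and an integer $p\ge1$ such that $\MM_0$ consists of
fixed points of $\widehat F^p$ and is normally superattracting.
\item If the data is stable and $G_0$ is maximally independent, then the
zeros of the independence polynomials of the graphs $G_n=\RR^n(G_0)$ are
bounded uniformly in $n$.
\end{enumerate}
\end{theorem}

Rational maps have indeterminacy points, and these can lie on $\MM_0$
(Example~\ref{ex:cheb}). As in \cite{HP26}, assertions about $\widehat F^n$
refer to its \emph{regular points}, that is, the points $[z]$ with
$F^n(z)\ne0$. For all but finitely many $\lambda$ these are dense in the
manifolds concerned (Remark~\ref{rem:regular}). Part (iii) is stronger than
in \cite{HP24}, where the data must also be expanding.

Two steps of the proof differ from \cite{HP24}. There, superattraction is
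proved by a long verification that certain covectors annihilate the
Jacobian matrix. We instead let the copies carry different inputs. Changing
\emph{one} input then moves the output along a line inside $\MM$, and the
product rule does the rest.

Next, \cite{HP24} deduces (iii) from (ii) by following orbits as
$\lambda\to\infty$. Such an argument needs attraction that is uniform in
$\lambda$, since the map itself varies with $\lambda$. We bypass the
dynamics. Up to a non-zero factor, the independence polynomial of $G_n$ is
the mean of a product of weakly dependent functions close to $1$, and a
short induction shows that such a mean cannot vanish.

\subsection{Independence polynomial}
Graphs are finite and may have multiple edges. We write $\Ind(G)$ for the
set of maps $\sigma:V(G)\to\{0,1\}$ such that $\sigma^{-1}(1)$ is an
independent set, and $|\sigma|$ for the number of ones of $\sigma$. The
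\emph{independence polynomial} of $G$ is
\[
Z_G(\lambda)=\sum_{\sigma\in\Ind(G)}\lambda^{|\sigma|}.
\]
Regions free of its zeros rule out phase transitions \cite{YL} and lead to
approximation algorithms \cite{PR}. For cubic lattices and large $\lambda$,
such regions have been obtained by expanding around ground states
\cite{HPR,BBPR}. Section~\ref{sec:zeros} is an elementary instance of that
idea.

The work closest to ours, besides \cite{HP24}, is its sequel \cite{HP26},
in which copies are joined by identifying vertices. The sequel recognizes
$\MM$ as a Segre variety, and it proves that zeros avoid the positive real
axis, a question we do not treat. According to its introduction, on which
our comparison rests, it also obtains (iii) as an application of the
dynamics, again for expanding recursions. The manifolds $\MM$ and $\MM_0$,
the dynamics on $\MM$, and the rescaled coordinates used below all come
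from \cite{HP24}.

The induction in Proposition~\ref{prop:local} follows the proof of the
local lemma of Erd\H{o}s and Lov\'asz \cite{EL}, and its counterparts for
partition functions due to Dobrushin \cite{Dob} and Scott and Sokal
\cite{SS}. Barvinok \cite{Bar24,Bar25} proves finer non-vanishing results
for products of local functions on probability spaces, and the device of
freezing the coordinates of one function appears in \cite{Bar25}. We need a
crude version with complex weights. We prove it in full and claim no
novelty for the method.

\subsection{Recursive definition}
We recall the setting of \cite{HP24}. Write $[k]=\{1,\dots,k\}$. A
\emph{marked graph} is a graph with $k$ distinct vertices labeled
$1,\dots,k$.

\begin{definition}[Gluing data and recursion]
\emph{Gluing data} $(H,\Sigma,\Upsilon,\Phi)$ consists of:
\begin{itemize}
\item a multi-hypergraph $H$ on $[m]$ whose edges $e$ are non-empty and
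have labels $\ell(e)\in[k]$, such that the edges with any given label
partition $[m]$;
\item for each edge $e$, a connected rooted graph $\Sigma_e$, the
\emph{connecting graph}, and a map $\Upsilon_e:e\to V(\Sigma_e)$;
\item an injective map $\Phi:[k]\to E(H)$.
\end{itemize}
For a marked graph $G$, form the disjoint union of $m$ copies of $G$ and
all the $\Sigma_e$. Whenever $i\in e$, identify the vertex labeled
$\ell(e)$ in the $i$-th copy with $\Upsilon_e(i)$. The result, with the
root of $\Sigma_{\Phi(j)}$ labeled $j$ for each $j$, is the marked graph
$\RR(G)$.
\end{definition}

\begin{definition}[Stable and expanding data]
Put $\Lambda(j)=\ell(\Phi(j))$, and call a label \emph{periodic} if it is
periodic under $\Lambda$. The data is \emph{stable} if $\#\Phi(j)=1$ and
$\Sigma_{\Phi(j)}=K_1$ for every periodic $j$. It is \emph{expanding} if,
in the gluing data of some iterate $\RR^q$, the edges
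$\Phi_q(1),\dots,\Phi_q(k)$ are pairwise disjoint.
\end{definition}

\subsection{Maximally independent starting graphs}
For a marked graph $G$ and $x\in\{0,1\}^k$, let $\Ind(G,x)$ consist of
those $\sigma\in\Ind(G)$ that take the value $x_j$ at the vertex labeled
$j$, for all $j$. Let $|x|=x_1+\dots+x_k$.

\begin{definition}
A marked graph $G$ is \emph{maximally independent} if each $\Ind(G,x)$ has
a unique element $\sigma_x$ with the largest number of ones, and
$|\sigma_\ibf|-|\sigma_\obf|=k$.
\end{definition}

Switching off marked vertices preserves independence. Hence
$|\sigma_\obf|\ge|\sigma_x|-|x|\ge|\sigma_\ibf|-k$, and so in a maximally
independent graph
\begin{equation}\label{eq:alpha}
|\sigma_x|-|x|=|\sigma_\obf|\qquad\text{for all }x.
\end{equation}

\section{From graph recursion to rational iteration}

In this section we write all iterates of the recursion as one sum, and read
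off the invariant manifold from it.

\subsection{A formula for the iterates}\label{ss:formula}
Let $S_0$ consist of $k$ isolated marked vertices, and put
$S_n=\RR^n(S_0)$. The graph $S_n$ contains $m^n$ copies of $S_0$, which we
record as maps $a_i:[k]\to V(S_n)$, $1\le i\le m^n$. The graph $\RR^n(G)$
arises from $S_n$ by gluing in a copy of $G$ along each $a_i$.

We call the connected components of $S_n$ \emph{blocks}, and say that $a_i$
\emph{meets} a block if its image does. The blocks of $S_1$ are the graphs
$\Sigma_e$. Inductively, the marked vertices of $S_n$ lie in distinct
blocks $B_n(1),\dots,B_n(k)$, and each block of $S_{n+1}=\RR(S_n)$ is
either
\begin{enumerate}[label=(\alph*)]
\item a copy of a block of $S_n$ without marked vertices, or
\item a graph $\Sigma_e$ with $\#e$ copies of $B_n(\ell(e))$ attached.
\end{enumerate}
The block $B_{n+1}(j)$ is of type (b), with $e=\Phi(j)$.

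The blocks of $S_n$ are the connecting graphs of $\RR^n$, and $\Phi_n(j)$
is the set of $i$ for which $a_i$ meets $B_n(j)$. So the data is expanding
exactly when, for some $q\ge1$,
\begin{equation}\label{eq:expanding}
\text{each $a_i$ meets at most one of the blocks }B_q(1),\dots,B_q(k).
\end{equation}

Fix $\lambda\in\C$, and view $\C^{2^k}$ as the space of functions on
$\{0,1\}^k$. To a marked graph $G$ we assign the vector
\[
z_G(x)=\sum_{\sigma\in\Ind(G,x)}\lambda^{|\sigma|-|x|},
\qquad\text{so that}\qquad
Z_G(\lambda)=\sum_x\lambda^{|x|}z_G(x).
\]
Define multilinear maps $T_n:(\C^{2^k})^{m^n}\to\C^{2^k}$ by
\begin{equation}\label{eq:T}
T_n(z_1,\dots,z_{m^n})(x)=\sum_{\sigma\in\Ind(S_n,x)}
\lambda^{|\sigma|-|x|}\prod_{i=1}^{m^n}z_i(\sigma\circ a_i).
\end{equation}
The map $F(z)=T_1(z,\dots,z)$ is homogeneous of degree $m$.

\begin{lemma}\label{lem:formula}
We have $z_{\RR(G)}=F(z_G)$ for every marked graph $G$, and
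$F^n(z)=T_n(z,\dots,z)$ for every $z\in\C^{2^k}$ and $n\ge0$.
\end{lemma}

\begin{proof}
An element of $\Ind(\RR(G),x)$ consists of some $\sigma\in\Ind(S_1,x)$
together with, for each $i\in[m]$, some
$\tau_i\in\Ind(G,\sigma\circ a_i)$. It has
$|\sigma|+\sum_i(|\tau_i|-|\sigma\circ a_i|)$ ones. Summing over the
$\tau_i$ gives the first identity. Now use the same decomposition for
$G=S_n$, giving each $\tau\in\Ind(S_n)$ the extra weight
$\prod_{i=1}^{m^n}z(\tau\circ a_i)$. This yields
$T_{n+1}(z,\dots,z)=F(T_n(z,\dots,z))$, and $T_0(z)=z$.
\end{proof}

The map in \cite[Section~2]{HP24} is $F$ written in the coordinates
$\lambda^{|x|}z(x)$, $\lambda\ne0$. This diagonal change of coordinates
preserves the manifold $\MM$ defined next.

\subsection{The invariant manifold}
Let $\CC\subset\C^{2^k}$ be the cone of \emph{product vectors}
\[
(u_1\otimes\dots\otimes u_k)(x)=u_1(x_1)\cdots u_k(x_k),
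\qquad u_j:\{0,1\}\to\C.
\]
Its projectivization $\MM$ is the Segre variety, a smoothly embedded copy
of $(\P^1)^k$. The equations in \cite{HP24} describe $\MM$ in the chart
$z(\obf)\neq0$.

For an edge $e$ of $H$, define a homogeneous polynomial map
$f_e:\C^2\to\C^2$ by
\[
f_e(u)(t)=\sum_{\substack{\sigma\in\Ind(\Sigma_e)\\ \sigma(\mathrm{root})=t}}
\lambda^{|\sigma|-t}\prod_{i\in e}u\bigl(\sigma(\Upsilon_e(i))\bigr),
\qquad t\in\{0,1\}.
\]
After common factors are cancelled, $f_e$ induces a holomorphic, possibly
constant, self-map $\widehat f_e$ of $\P^1$. (If $f_e\equiv0$, let
$\widehat f_e$ be any constant map.) Define a holomorphic map
$g:\MM\to\MM$ by
\[
g(\xi_1,\dots,\xi_k)=\bigl(\widehat f_{\Phi(1)}(\xi_{\Lambda(1)}),\dots,
\widehat f_{\Phi(k)}(\xi_{\Lambda(k)})\bigr).
\]

\begin{prop}\label{prop:invariant}
We have $F(\CC)\subset\CC$, and $\widehat F=g$ at the regular points of
$\widehat F$ in $\MM$.
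\end{prop}

\begin{proof}
When the inputs are product vectors, the sum \eqref{eq:T} factors over the
blocks. For $n=1$ this gives
\[
F(u_1\otimes\dots\otimes u_k)
=\gamma\cdot f_{\Phi(1)}(u_{\Lambda(1)})\otimes\dots\otimes
f_{\Phi(k)}(u_{\Lambda(k)}),
\]
where the scalar $\gamma$ collects the sums over the blocks without a
marked vertex.
\end{proof}

This proves Theorem~\ref{thm:main}(i). Put $r=k!$, and let $k_0$ be the
number of periodic labels.

\begin{corollary}\label{cor:retract}
If the data is stable, then $g^r$ is a retraction of $\MM$ onto a
submanifold $\MM_0\cong(\P^1)^{k_0}$.
\end{corollary}

\begin{proof}
The $j$-th coordinate of $g^r(\xi)$ is a holomorphic function of
$\xi_{\Lambda^r(j)}$, and the label $\Lambda^r(j)$ is periodic. By
stability, $f_{\Phi(j)}$ is the identity for every periodic $j$. Since $r$
is a multiple of all periods, $g^r$ therefore leaves the periodic
coordinates unchanged. So $g^r\circ g^r=g^r$, and $\MM_0=g^r(\MM)$ is the
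graph of a holomorphic map over the periodic coordinates.
\end{proof}

\begin{remark}\label{rem:regular}
The number $z_{S_n}(\obf)$ is a polynomial in $\lambda$ with non-negative
coefficients and constant term $1$, and $z_{S_0}=(1,\dots,1)\in\CC$. Thus,
for given $n$, we have $F^{n+r}(z_{S_0})=z_{S_{n+r}}\ne0$ except for
finitely many $\lambda$, none of them positive. Then $[z_{S_r}]$ is a
regular point of $\widehat F^n$. It lies in $\MM$, and in $\MM_0$ if the
data is stable. Both manifolds are irreducible, so the regular points form
a dense Zariski open subset of each.
\end{remark}

\section{The manifold of fixed points}

In this section the data is stable and expanding. Choose $q$ as in
\eqref{eq:expanding} and put $p=(q+1)r$. The following is the precise form
of Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:super}
Let $\xi\in\MM_0$ be a regular point of $\widehat F^p$. Then
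$\widehat F^p(\xi)=\xi$, and the derivative $D\widehat F^p(\xi)$ is a
projection onto the tangent space $T_\xi\MM_0$. In particular its spectrum
is $\{0,1\}$, the eigenvalue $1$ has eigenspace $T_\xi\MM_0$, and the
kernel has dimension $2^k-1-k_0$.
\end{theorem}

Consequently, in local coordinates at $\xi$ in which $\MM_0=\{y=0\}$, the
$y$-component of $\widehat F^p$ is $O(\|y\|^2)$. We deduce the theorem from
the next statement.

\begin{prop}\label{prop:tangent}
At every regular point $\xi\in\MM$ of $\widehat F^q$, the image of
$D\widehat F^q(\xi)$ is tangent to $\MM$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:super} from
Proposition~\ref{prop:tangent}]
On $\MM$ near $\xi$ we have $\widehat F^p=g^p=g^r$. So $\widehat F^p$ fixes
$\MM_0$ pointwise near $\xi$, and $D\widehat F^p(\xi)$ is the identity on
$T_\xi\MM_0$.

Write $\widehat F^p=\widehat F^{p-q}\circ\widehat F^q$ and
$\eta=\widehat F^q(\xi)$. The image of $D\widehat F^q(\xi)$ lies in
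$T_\eta\MM$. On $\MM$ near $\eta$ the map $\widehat F^{p-q}$ equals
$g^{p-q}$, which takes values in $\MM_0$ because $p-q\ge r$. By the chain
rule, the image of $D\widehat F^p(\xi)$ lies in $T_\xi\MM_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
Let $\xi=[z]$ with $z\in\CC$. For $h\in\C^{2^k}$ put
\[
L_i(h)=T_q(z,\dots,z,h,z,\dots,z),
\]
with $h$ in the $i$-th place. We claim that $L_i(h)\in\CC$ for every $h$.
Indeed, let $U$ be the union of the blocks that $a_i$ meets. Since all
inputs other than $h$ are product vectors, the sum \eqref{eq:T} factors
into a sum over $U$ and sums over the individual remaining blocks. Each of
these pieces contains at most one marked vertex; for $U$ this is
\eqref{eq:expanding}. So each factor depends on at most one coordinate of
$x$, which proves the claim.

The line $t\mapsto L_i(z+th)=F^q(z)+tL_i(h)$ therefore lies in $\CC$. Hence
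$L_i(h)$ is tangent to the manifold $\CC\setminus\{0\}$ at $F^q(z)$. So is
$DF^q(z)h$, which equals $\sum_iL_i(h)$ by Lemma~\ref{lem:formula} and the
product rule. Projectivizing completes the proof.
\end{proof}

\begin{example}\label{ex:cheb}
The Chebyshev recursion of \cite{HP24} has $m=k=2$. It identifies the two
vertices labeled $2$ and marks the two vertices labeled $1$. With $z$
written as a $2\times2$ matrix,
$F(z)=z\operatorname{diag}(1,\lambda)\,z^{\mathsf T}$. The manifold $\MM$
is $\{\det z=0\}$, and the attraction is visible in the identity
$\det F(z)=\lambda(\det z)^2$. The submanifold $\MM_0$ consists of the
points $[u\otimes u]$. Those with $u(0)^2+\lambda u(1)^2=0$ are not regular.
\end{example}

\section{A uniform bound on the zeros}\label{sec:zeros}

It remains to prove Theorem~\ref{thm:main}(iii). Nothing in this section
depends on the manifolds $\MM$ and $\MM_0$.

Let $\Omega=\prod_b\Omega_b$ be a finite product of finite sets, with
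weights $\mu_b:\Omega_b\to\C$ satisfying
\begin{equation}\label{eq:weights}
\sum_{\omega\in\Omega_b}\mu_b(\omega)=1,\qquad
\sum_{\omega\in\Omega_b}|\mu_b(\omega)|\le2.
\end{equation}
For $\phi:\Omega\to\C$ write
$\E\phi=\sum_{\omega\in\Omega}\phi(\omega)\prod_b\mu_b(\omega_b)$.

\begin{prop}\label{prop:local}
Let $(A_i)$ be finitely many sets of at most $k$ coordinates, each
intersecting at most $d$ of the others. Suppose that $\phi_i:\Omega\to\C$
depends only on the coordinates in $A_i$, and that
$|\phi_i-1|\le\epsilon:=2^{-k-1}3^{-d}$ everywhere. Then
$\E\prod_i\phi_i\ne0$.
\end{prop}

\begin{proof}
Put $W(J)=\E\prod_{j\in J}\phi_j$. Since $W(\emptyset)=1$, it suffices to
show that
\begin{equation}\label{eq:step}
|W(J\cup\{i\})-W(J)|\le\tfrac12|W(J)|\qquad\text{whenever }i\notin J.
\end{equation}
We use induction on $\#J$, for all families $(\phi_j)$ satisfying the
hypotheses at once.

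Let $\rho$ be an assignment of values to the coordinates in $A_i$, and put
$\mu(\rho)=\prod_{b\in A_i}\mu_b(\rho_b)$. Substituting $\rho$ into every
$\phi_j$ gives another family satisfying the hypotheses. Denote its means
by $W^\rho$. Let $J_0$ be the set of $j\in J$ with $A_j\cap A_i=\emptyset$,
so that $W^\rho(J_0)=W(J_0)$. Add the at most $d$ elements of
$J\setminus J_0$ to $J_0$ one at a time. The induction hypothesis, applied
to both families, gives
\[
|W^\rho(J)|\le(3/2)^d\,|W(J_0)|\qquad\text{and}\qquad
|W(J_0)|\le2^d\,|W(J)|.
\]
(For $J=\emptyset$ no induction hypothesis is needed.) Summing over the
coordinates in $A_i$ last, we conclude that
\[
|W(J\cup\{i\})-W(J)|
=\Bigl|\sum_\rho\mu(\rho)\,(\phi_i(\rho)-1)\,W^\rho(J)\Bigr|
\le2^k\epsilon\,3^d\,|W(J)|,
\]
which is \eqref{eq:step}.
\end{proof}

We will take the blocks of $S_n$ as coordinates. The \emph{size} of a block
is the number of its vertices plus the number of $i$ for which $a_i$ meets
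it.

\begin{lemma}\label{lem:size}
If the data is stable, then there is an $s$ such that every block of every
$S_n$ has size at most $s$.
\end{lemma}

\begin{proof}
Let $\psi(t)=mt+\max_e\#V(\Sigma_e)$. A block of type (b) in
Section~\ref{ss:formula} has size at most $\psi(t)$, where $t$ is the size
of $B_n(\ell(e))$. The blocks of $S_0$ have size $2$. If $j$ is periodic,
then by stability $B_{n+1}(j)$ is just a copy of $B_n(\Lambda(j))$, so
$B_n(j)$ has size $2$ for all $n$. Every label becomes periodic after at
most $k-1$ applications of $\Lambda$. Hence every $B_n(j)$ has size at most
$\psi^{k-1}(2)$, and every block of type (b) has size at most
$s:=\psi^k(2)$. Blocks of type (a) are copies of earlier blocks.
\end{proof}

\begin{corollary}\label{cor:zeros}
Suppose that the data is stable and that $G_0$ is maximally independent,
with $N$ vertices. Then $Z_{G_n}(\lambda)\ne0$ for all $n\ge0$ whenever
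$|\lambda|\ge2^{N+k+1}3^{ks}$.
\end{corollary}

\begin{proof}
By \eqref{eq:alpha} and the uniqueness of $\sigma_x$, each $z_{G_0}(x)$ is
a monic polynomial in $\lambda$ of the same degree $\alpha=|\sigma_\obf|$.
Its coefficients are non-negative with sum at most $2^N$. The functions
$\phi_i(\sigma)=\lambda^{-\alpha}z_{G_0}(\sigma\circ a_i)$ on $\Ind(S_n)$
therefore satisfy
\[
|\phi_i-1|\le2^N/|\lambda|\le2^{-k-1}3^{-ks}.
\]

For a block $B$ of $S_n$, let $c\lambda^\beta$ be the leading term of
$Z_B$, so that $c\ge1$. Since $|\lambda|\ge3\cdot2^s$, the absolute values
of the other terms add up to at most
$2^s|\lambda|^{\beta-1}\le|\lambda|^\beta/3$. Thus $Z_B(\lambda)\ne0$ and
\[
\frac{Z_B(|\lambda|)}{|Z_B(\lambda)|}\le\frac{c+1/3}{c-1/3}\le2.
\]
So the weights $\mu_B(\sigma)=\lambda^{|\sigma|}/Z_B(\lambda)$ on
$\Omega_B=\Ind(B)$ satisfy \eqref{eq:weights}.

Now $\Ind(S_n)=\prod_B\Omega_B$, and Lemma~\ref{lem:formula} gives
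\[
Z_{G_n}(\lambda)
=\sum_{\sigma\in\Ind(S_n)}\lambda^{|\sigma|}\prod_iz_{G_0}(\sigma\circ a_i)
=\lambda^{\alpha m^n}\cdot\prod_BZ_B(\lambda)\cdot\E\prod_i\phi_i.
\]
The function $\phi_i$ depends only on the set $A_i$ of the at most $k$
blocks met by $a_i$. By Lemma~\ref{lem:size}, each $A_i$ intersects at most
$ks$ others. Proposition~\ref{prop:local} with $d=ks$ shows that the last
factor is non-zero.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Stable data need not be expanding. Take $m=k=3$ and all $\Sigma_e=K_1$. Let
the labels $1,2,3$ give the partitions $1|23$, $1|2|3$ and $12|3$, and let
$\Phi(1),\Phi(2),\Phi(3)$ be the edges $\{1\},\{1\},\{3\}$ with labels
$1,2,3$, respectively. The data is stable, but the vertices labeled $1$ and
$2$ in $G_n$ always lie in a single copy of $G_0$. Corollary~\ref{cor:zeros}
still applies.
\end{remark}

\begin{thebibliography}{dBBPR23}

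\bibitem[Bar24]{Bar24}
A.~Barvinok.
\newblock On the zeros of partition functions with multi-spin interactions.
\newblock {\em Preprint arXiv:2406.04179}, 2024.

\bibitem[Bar25]{Bar25}
A.~Barvinok.
\newblock Computing the probability of intersection.
\newblock {\em Preprint arXiv:2507.10329}, 2025.

\bibitem[BLR17]{BLR}
P.~Bleher, M.~Lyubich, and R.~Roeder.
\newblock Lee--Yang zeros for the DHL and 2D rational dynamics, I.
Foliation of the physical cylinder.
\newblock {\em J. Math. Pures Appl. (9)}, 107(5):491--590, 2017.

\bibitem[CR21]{CR}
I.~Chio and R.~Roeder.
\newblock Chromatic zeros on hierarchical lattices and equidistribution on
parameter space.
\newblock {\em Ann. Inst. Henri Poincar\'e D}, 8(4):491--536, 2021.

\bibitem[dBBPR23]{BBPR}
D.~de~Boer, P.~Buys, H.~Peters, and G.~Regts.
\newblock On boundedness of zeros of the independence polynomial of tori.
\newblock {\em Preprint arXiv:2306.12934}, 2023.

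\bibitem[Dob96]{Dob}
R.L. Dobrushin.
\newblock Estimates of semi-invariants for the Ising model at low
temperatures.
\newblock In {\em Topics in statistical and theoretical physics}, Amer.
Math. Soc. Transl. Ser.~2, vol.~177, pages 59--81, 1996.

\bibitem[EL75]{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
\newblock Problems and results on 3-chromatic hypergraphs and some related
questions.
\newblock In {\em Infinite and finite sets}, Colloq. Math. Soc. J\'anos
Bolyai, vol.~10, pages 609--627, 1975.

\bibitem[HP24]{HP24}
M.~Hlushchanka and H.~Peters.
\newblock The independence polynomial on recursive sequences of graphs.
\newblock {\em Preprint arXiv:2411.14791}, 2024.

\bibitem[HP26]{HP26}
M.~Hlushchanka and H.~Peters.
\newblock Zeros of the independence polynomial on recursive sequences of
graphs.
\newblock {\em Preprint arXiv:2609.35102}, 2026.

\bibitem[HPR20]{HPR}
T.~Helmuth, W.~Perkins, and G.~Regts.
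\newblock Algorithmic Pirogov--Sinai theory.
\newblock {\em Probab. Theory Related Fields}, 176(3-4):851--895, 2020.

\bibitem[PR17]{PR}
V.~Patel and G.~Regts.
\newblock Deterministic polynomial-time approximation algorithms for
partition functions and graph polynomials.
\newblock {\em SIAM J. Comput.}, 46(6):1893--1919, 2017.

\bibitem[SS05]{SS}
A.D. Scott and A.D. Sokal.
\newblock The repulsive lattice gas, the independent-set polynomial, and
the Lov\'asz local lemma.
\newblock {\em J. Stat. Phys.}, 118:1151--1261, 2005.

\bibitem[YL52]{YL}
C.N. Yang and T.D. Lee.
\newblock Statistical theory of equations of state and phase transitions.
I. Theory of condensation.
\newblock {\em Phys. Rev. (2)}, 87:404--409, 1952.

\end{thebibliography}

\end{document}
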